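\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hyponormal operators and quasi-affine transforms]
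{Hyponormal operators need not be quasi-affine transforms of
subnormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hyponormal operator $T$ such that the equation $XT=NX$,
with $N$ normal, has only the solution $X=0$. Thus $T$ is not a
quasi-affine transform of a subnormal operator, and it cannot be realized
as multiplication by $z$ on a Hilbert space of measurable functions. The
self-commutator of $T$ belongs to every Schatten class $\mathfrak S_p$,
$p>1$, and the spectrum of $T$ can be the closure of any nonempty bounded
open set.

\medskip

\noindent{\bf M.S.C.(2020):} Primary: 47B20; Secondary: 47A45, 32A36.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex separable Hilbert space $H$. It
is called \emph{hyponormal} if its self-commutator $[T^*,T]=T^*T-TT^*$ is
nonnegative, \emph{subnormal} if it is the restriction of a normal operator
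to a closed invariant subspace, and \emph{pure} if it has no normal direct
summand. Every subnormal operator is hyponormal. One says that $T$ is a
\emph{quasi-affine transform} of an operator $S$ if $XT=SX$ for some
bounded injective operator $X$ with dense range.

Both classes have functional models in which the operator becomes
multiplication by the complex variable $z$. For a subnormal operator the
model space is a subspace of a vector-valued space $L^2(\mu)$, by the
spectral theorem. For a general hyponormal operator, the known models of
this kind act on spaces of distributions. Putinar \cite{Put} proved that
every hyponormal operator is similar to a restriction of an operator with a
$C^2$ functional calculus, and Martin and Putinar built a model from the
eigendistributions of $T^*$; see \cite{MP1,MP2}. This leaves open whether
distributions are really needed.

\begin{question}
Is every hyponormal operator a quasi-affine transform of a subnormal
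operator?
\end{question}

It is equivalent to ask for a normal operator $N$ and a bounded injective
operator $X$ such that
\begin{equation}\label{inter}
XT=NX.
\end{equation}
Such an $X$ identifies the vectors of $H$ with functions, and gives a
weaker Hilbert norm for which $T$ is subnormal.

The relation \eqref{inter} is the basis of Feldman's theorem \cite{Fel}
that every pure subnormal operator has a cyclic adjoint, which answered a
question of Deddens and Wogen. Feldman obtains an injective $X$ for which
$N$ is multiplication by $z$ on a scalar space $L^2(\mu)$. To carry this
method over to hyponormal operators, one would need a positive answer to
the Question. Intertwining relations with subnormal operators also serve to
produce hyperinvariant subspaces; see \cite{Gam} and the references given
there.

The answer is positive in the familiar examples, for instance when the
eigenvectors of $T^*$ span $H$, or when $T$ is an injective weighted shift
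(see Section \ref{final}). The opposite relation $TX=XN$ has long been
understood: by a theorem of Stampfli and Wadhwa \cite{SW}, it forces a
hyponormal $T$ to be normal if $X$ has dense range. As far as we know, no
hyponormal operator has been exhibited for which \eqref{inter} has no
injective solution.

We answer the Question in the negative. We show that \emph{there is a
hyponormal operator $T$ for which \eqref{inter} has no nonzero solution at
all, whatever the normal operator $N$}. Moreover, $T$ is a compact
perturbation of a normal operator, and $[T^*,T]$ lies in every Schatten
class $\mathfrak S_p$ with $p>1$.

The operator $T$ is multiplication by $z$ on a limit of vector-valued
Sobolev spaces. Their norms are given, on the Fourier transform side, by
matrix weights $W(\ze)$, and hyponormality follows from a curvature
condition on $W$. A solution of \eqref{inter} does not change its norm on a
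vector when the Fourier transform of that vector is translated. We prove
this by a variant of Rosenblum's proof \cite{Ros} of the Fuglede--Putnam
theorem. Hence $X=0$ provided that every vector is an average of vectors on
each of which $W$ is very small near some point. The difficulty is to
create such points while keeping the curvature condition and a growth of
order $o(|\ze|^2)$. We do it by passing repeatedly to the dual of a
weighted Bergman space of polynomials. The curvature condition survives
because of Berndtsson's theorem on families of Bergman spaces \cite{Ber},
in its version for matrix weights (see Raufi \cite{Rau}). We include a
proof of the special case that we use, so that the proof of the main
theorem is self-contained.

Section \ref{results} contains the statements and the definitions they
require. In Section \ref{metrics} we relate the curvature of a weight to
hyponormality and estimate the self-commutator. The Bergman spaces are
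introduced in Section \ref{bergman}, and Section \ref{limits} describes
their behaviour as the parameters tend to their limits. The results of
Section \ref{results} are proved in Section \ref{proofs}, and Section
\ref{final} collects a few comments.

\section{Main results}\label{results}

A bounded operator $N$ on a complex Banach space $\cE$ is called
\emph{normal-equivalent} if $N=N_1+iN_2$, where $N_1,N_2$ are commuting
bounded operators such that
$$
\sup_{s\in\RR}\|e^{isN_1}\|<\infty,\qquad
\sup_{s\in\RR}\|e^{isN_2}\|<\infty .
$$
Normal operators on Hilbert spaces have this property. So does
multiplication by $z$ on $L^1(\mu)$, for a compactly supported measure
$\mu$, and on the space of complex measures on a compact subset of $\CC$.

\begin{theorem}\label{main}
Let $\Omega\subset\CC$ be a nonempty bounded open set. There exists a
hyponormal operator $T$ on a nonzero separable Hilbert space $H$ with the
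following properties.
\begin{itemize}
\item[(i)] $\sigma(T)=\overline\Omega$.
\item[(ii)] $[T^*,T]\in\mathfrak S_p$ for every $p>1$.
\item[(iii)] If $N$ is a normal-equivalent operator on a Banach space
$\cE$ and $X\colon H\to\cE$ is a bounded operator with $XT=NX$, then $X=0$.
\end{itemize}
\end{theorem}

For a finite positive measure $\mu$, let $L^0(\mu)$ be the space of
measurable functions with the topology of convergence in measure.

\begin{corollary}\label{cor}
The operator $T$ of Theorem \ref{main} satisfies the following.
\begin{itemize}
\item[(a)] If $S$ is subnormal and $XT=SX$ with $X$ bounded, then $X=0$.
In particular, $T$ is not a quasi-affine transform of a subnormal operator.
\item[(b)] If $\mu$ is a finite positive measure with compact support in
$\CC$, and $X\colon H\to L^0(\mu)$ is a continuous linear map with
$XTx=z\,Xx$ for all $x\in H$, then $X=0$.
\item[(c)] If $\mathbf m$ is a countably additive $H$-valued Borel measure
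on a compact subset of $\CC$, and
$T^*\mathbf m(\Delta)=\int_\Delta\bar z\,d\mathbf m$ for all Borel sets
$\Delta$, then $\mathbf m=0$.
\item[(d)] $T$ is the sum of a normal operator and a compact operator.
\end{itemize}
\end{corollary}

Part (b) says that $T$ has no model on a space of measurable functions, and
part (c) that no nonzero eigendistribution of $T^*$ is a measure.

We now describe the weights from which $T$ is built. We write
$\jp\ze=(1+|\ze|^2)^{1/2}$, and denote area measure by $dA$, the open disc
of centre $\ze$ and radius $d$ by $B(\ze,d)$, and $B(0,1)$ by $\DD$. The
letter $D$ stands for the derivative in the direction of an arbitrary unit
vector of the plane. The notation $F\asymp G$ means that $F/G$ lies between
two positive constants.

Let $V$ be a finite-dimensional complex vector space with a Euclidean norm
$|\cdot|$. A \emph{metric} on $V$ is a $C^\infty$ family $W(\ze)$,
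$\ze\in\CC$, of positive definite Hermitian forms on $V$. We put
$W(\ze)[y]=W(\ze)(y,y)$. Once a basis is chosen we identify $W(\ze)$ with a
matrix, so that $W(\ze)(y,v)=v^*W(\ze)y$. The Hermitian form
$$
\Theta(W):=W_{\ze\bar\ze}-W_{\bar\ze}\,W^{-1}W_\ze
$$
does not depend on the basis. Up to sign, it is the curvature of $W$.
Let $\kappa_W(\ze)$ be the least number $\kappa\ge0$ such that
$$
|D^mW(\ze)[y]|\le\kappa^m\,W(\ze)[y]
\qquad\text{for }m=1,2,\text{ all }y\in V\text{ and all }D .
$$

\begin{definition}
A metric $W$ is \emph{subharmonic} if $\Theta(W)\ge0$ everywhere. It is
\emph{admissible}, with exponent $a\in(0,1)$, if it is subharmonic and
$$
W(\ze)[y]\asymp\jp\ze^{2a}|y|^2,\qquad \kappa_W(\ze)\le C\jp\ze^{-1}
\qquad(\ze\in\CC,\ y\in V).
$$
\end{definition}

If $W$ is subharmonic, then $W_{\ze\bar\ze}\ge0$. Hence the endomorphism
$q_W:=W^{-1}W_{\ze\bar\ze}$ is nonnegative with respect to $W(\ze)$, and
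its eigenvalues are at most $\kappa_W(\ze)^2$. We put
$$
I_p(W):=\int_\CC\tr\big(q_W(\ze)^p\big)\,dA(\ze),\qquad 1<p<\infty,
$$
and we let $I_\infty(W)$ be the supremum of the eigenvalues of $q_W(\ze)$,
$\ze\in\CC$. These quantities are finite when $W$ is admissible. They will
control the self-commutator.

Theorem \ref{main} is obtained by iterating the next result.

\begin{theorem}\label{ext}
Let $W$ be an admissible metric on $V$, let $\eps>0$, and let $P$ be a
finite subset of $(1,\infty]$. Then there are a finite-dimensional space
$V'\supset V$, an admissible metric $W'$ on $V'$, points
$\ze_1,\dots,\ze_r\in\CC$ and linear maps $L_1,\dots,L_r\colon V\to V'$
such that, for all $y\in V$ and $\ze\in\CC$,
\begin{itemize}
\item[(i)] $\big|W'(\ze)[y]-W(\ze)[y]\big|\le\eps\jp\ze^2|y|^2$;
\item[(ii)] $y=\frac1r\sum_{j=1}^rL_jy$, and
$W'(\ze_j+\ze)[L_jy]\le\eps\jp\ze^2|y|^2$ for each $j$;
\item[(iii)] $I_p(W')\le I_p(W)+\eps$ for each $p\in P$.
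\end{itemize}
\end{theorem}

\section{Subharmonic metrics and hyponormality}\label{metrics}

The dual metric $W^\vee$ on $V^*$ is given by the dual norms. Its matrix in
the dual basis is the transpose of $W^{-1}$. For a smooth real function
$\phi$, direct differentiation gives
\begin{equation}\label{rules}
\begin{gathered}
\Theta(W^\vee)=-\big(W^{-1}\Theta(W)W^{-1}\big)^{t},\\
\Theta(e^{-\phi}W)=e^{-\phi}\big(\Theta(W)-\phi_{\ze\bar\ze}W\big).
\end{gathered}
\end{equation}
At a point where the matrix of $W$ is the identity, we have $D(W^{-1})=-DW$
and $D^2(W^{-1})=2(DW)^2-D^2W$. Since $\kappa_W$ does not depend on the
basis, it follows that
\begin{equation}\label{kdual}
\kappa_{W^\vee}\le2\kappa_W .
\end{equation}

Let $L^2(W)$ be the space of functions $u\colon\CC\to V$ with
$\|u\|^2=\int W[u]\,dA<\infty$, and put $\partial_Wu:=W^{-1}\partial(Wu)$.
Then $\dbar\partial_W-\partial_W\dbar=W^{-1}\Theta(W)$. Integration by
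parts gives the classical Bochner--Kodaira identities in $L^2(W)$:
\begin{equation}\label{BK}
\langle\dbar v,u\rangle=-\langle v,\partial_Wu\rangle,\qquad
\|\dbar u\|^2-\|\partial_Wu\|^2=\int\Theta(W)[u]\,dA .
\end{equation}
They hold for $u,v\in C_c^\infty(\CC;V)$. If $W$ is admissible, they also
hold for all Schwartz functions.

The following lemma is H\"ormander's $L^2$ estimate \cite{Hor} in one
variable, for a matrix weight.

\begin{lemma}\label{horm}
Let $Z$ be a metric on $V$ with $\Theta(Z)\le-\beta Z$, where $\beta$ is a
positive continuous function. If $v\colon\CC\to V$ is continuous and
$J:=\int\beta^{-1}Z[v]\,dA<\infty$, then there is $w\in L^2(Z)$ such that
$\dbar w=v$ in the sense of distributions and $\|w\|^2\le J$.
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\CC;V)$, \eqref{BK} gives
$\int\beta Z[u]\,dA\le\|\partial_Zu\|^2$. Hence
$|\int Z(v,u)\,dA|\le J^{1/2}\|\partial_Zu\|$. By the Riesz representation
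theorem there is $w$ with $\|w\|^2\le J$ and
$\int Z(v,u)\,dA=-\langle w,\partial_Zu\rangle$ for all such $u$. This
reads $\int(Zu)^*v\,dA=-\int(\partial(Zu))^*w\,dA$, and $Zu$ is an
arbitrary test function.
\end{proof}

Put $e_\ze(z):=\exp(\bar\ze z-\ze\bar z)$, a function of modulus one. For
$f\in C_c^\infty(\CC;V)$ we use the Fourier transform
$\widehat f(\ze):=\int e_\ze f\,dA$. It satisfies
\begin{equation}\label{four}
\widehat{zf}=\dbar\widehat f,\qquad
\widehat{\bar zf}=-\partial\widehat f,\qquad
\widehat{e_\tau f}(\ze)=\widehat f(\ze+\tau).
\end{equation}
For an admissible metric $W$ we define
\begin{gather*}
\|f\|_W^2:=\int W(\ze)[\widehat f(\ze)]\,dA(\ze),\\
Q_W(f,g):=\|zf\|_W^2+\|g\|_W^2-2\Re\langle zg,f\rangle_W .
\end{gather*}
By Plancherel's theorem, $\|f\|_W$ is dominated by the Sobolev norm
$\|f\|_{L^2}+\|\nabla f\|_{L^2}$. The role of $Q_W$ comes from the identity
\begin{equation}\label{QT}
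\|Tx\|^2+\|x'\|^2-2\Re\langle Tx',x\rangle
=\langle[T^*,T]x,x\rangle+\|x'-T^*x\|^2,
\end{equation}
which is valid for every bounded operator $T$.

\begin{proposition}\label{hypo}
Let $W$ be an admissible metric on $V$, and let $f,g\in C_c^\infty(\CC;V)$.
\begin{itemize}
\item[(1)] $Q_W(f,g)\ge0$.
\item[(2)] Let $\varphi(z)=z-w$ with $w\in\CC$, or $\varphi(z)=(z-w)^{-1}$
with $w\notin\supp f$. Then
$\|\varphi f\|_W\le\|f\|_W\sup_{\supp f}|\varphi|$.
\item[(3)] Suppose that $I_\infty(W)\le1$, that $\Omega$ is a bounded open
set, and that $f_1,\dots,f_l\in C_c^\infty(\Omega;V)$ are orthonormal for
$\|\cdot\|_W$. Then
$$
\sum_{j=1}^lQ_W(f_j,\bar zf_j)^p\le C_\Omega\,I_p(W),\qquad 1<p<\infty,
$$
where $C_\Omega$ depends only on $\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $u=\widehat f$ and $v=\widehat g$.

(1) By \eqref{four} and \eqref{BK},
$$
Q_W(f,g)=\|\dbar u\|^2+\|v\|^2+2\Re\langle v,\partial_Wu\rangle
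=\|v+\partial_Wu\|^2+\int\Theta(W)[u]\,dA\ge0 .
$$

(2) Expanding the squares, we find
$$
Q_W(f,g+\bar wf)=\|(z-w)f\|_W^2+\|g\|_W^2-2\Re\langle(z-w)g,f\rangle_W .
$$
This is nonnegative for all scalar multiples of $g$. Therefore
$|\langle(z-w)g,f\rangle_W|\le\|g\|_W\|(z-w)f\|_W$ for all $f,g$, and in
particular
$$
\|(z-w)g\|_W^2\le\|g\|_W\,\|(z-w)^2g\|_W .
$$
Let $f\ne0$. For either choice of $\varphi$, the last inequality shows that
the sequence $\|\varphi^nf\|_W$, $n\ge0$, is logarithmically convex. Thus
$$
\|\varphi^nf\|_W\ge\|f\|_W\big(\|\varphi f\|_W/\|f\|_W\big)^n .
$$
On the other hand, the Sobolev norm of $\varphi^nf$ is
$O(n\sup_{\supp f}|\varphi|^n)$. We take $n$th roots and let $n\to\infty$.

(3) We first bound point evaluations. Since
$W_{\bar\ze}W^{-1}W_\ze\le W_{\ze\bar\ze}\le W$, the Cauchy--Schwarz
inequality gives $|y^*W_\ze y|\le W[y]$. Hence $|\nabla\log W[y]|\le2$ for
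$y\neq0$, and $W(\ze)\le e^2W(\ze+s)$ for $|s|\le1$. Fix
$\chi\in C_c^\infty(\DD)$ with $\chi(0)=1$. As in \cite{Put}, we use the
Cauchy--Pompeiu formula of second order,
$$
u(\ze)=\frac1\pi\int\frac{\bar s}{s}\,
\dbar_s^{\,2}\big(\chi(s)u(\ze+s)\big)\,dA(s).
$$
We estimate both sides in the norm $W(\ze)[\,\cdot\,]^{1/2}$ and apply (2).
For $f\in C_c^\infty(\Omega;V)$ this yields
\begin{equation}\label{eval}
W(\ze)[\widehat f(\ze)]
\le C\big(\|f\|_W^2+\|zf\|_W^2+\|z^2f\|_W^2\big)\le C_\Omega\|f\|_W^2,
\end{equation}
where $C$ is an absolute constant.

Next, by \eqref{four} and two integrations by parts,
\begin{align*}
Q_W(f,\bar zf)
&=\|\dbar u\|^2+\|\partial u\|^2+2\Re\langle\partial\dbar u,u\rangle\\
&=\int W_{\ze\bar\ze}[u]\,dA=\langle q_Wu,u\rangle .
\end{align*}
Here $q_W$ acts as a bounded nonnegative operator on $L^2(W)$. So Jensen's
inequality gives
$Q_W(f_j,\bar zf_j)^p\le\langle q_W^p\widehat f_j,\widehat f_j\rangle$. If
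$W(\ze)[y]=1$, then $\sum_j|W(\ze)(\widehat f_j(\ze),y)|^2\le C_\Omega$, by
\eqref{eval} and Bessel's inequality. Letting $y$ run over a
$W(\ze)$-orthonormal basis of eigenvectors of $q_W(\ze)$, we obtain
$$
\sum_jW(\ze)\big(q_W(\ze)^p\widehat f_j(\ze),\widehat f_j(\ze)\big)
\le C_\Omega\tr\big(q_W(\ze)^p\big).
$$
It remains to integrate over $\CC$.
\end{proof}

\section{Weighted Bergman spaces of polynomials}\label{bergman}

In this section and the next one, $W$ is a fixed admissible metric on $V$
with exponent $a$, and $h:=W^\vee$. We give $V^*$ the dual Euclidean norm.
By \eqref{rules} and \eqref{kdual},
\begin{equation}\label{h}
\Theta(h)\le0,\qquad h(t)[u]\asymp\jp t^{-2a}|u|^2,\qquad
\kappa_h(t)\le C\jp t^{-1}.
\end{equation}
For $1-a<\la<1$ we consider the kernel
$$
k(s)=k_\la(s):=c_\la\big((1-\la)^2+|s|^2\big)^{-\la},
$$
where $c_\la>0$ is chosen so that $\int_\DD k\,dA=1$. We begin with an
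estimate for the derivatives of convolutions with $k$.

\begin{lemma}\label{conv}
Let $Z$ be a metric on $V^*$ and let $g$ be a holomorphic polynomial with
values in $V^*$. Put $F(t)=Z(t)[g(t)]$, and assume that
$\int F(t)\jp t^{-2\la}dA(t)<\infty$. If $d\ge1$ and $\kappa_Z\le C_0/d$ on
$B(\ze,d/2)$, then
$$
|D^m(F*k)(\ze)|\le C\,d^{-m}\,(F*k)(\ze),\qquad m=1,2 .
$$
The constant $C$ depends only on $C_0$ and $\la$. If $g$ is constant, it
depends only on $C_0$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on
$B(0,d/8)$, supported in $B(0,d/4)$, and such that $|D^m\chi|\le Cd^{-m}$.
Write $k=k'+k''$, where $k'=\chi k$. We have $|D^mk(s)|\le C|s|^{-m}k(s)$,
and hence $|D^mk''|\le Cd^{-m}k$, with absolute constants. This gives the
required bound for $D^m(F*k'')$.

It remains to estimate $\big((D^mF)*k'\big)(\ze)$. If $g$ is constant, then
$|D^mF|\le(C_0/d)^mF$ on $B(\ze,d/2)$, and we are done. In general, the
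bound on $\kappa_Z$ shows that $e^{-C_0}Z(\ze)\le Z(t)\le e^{C_0}Z(\ze)$ on
$B(\ze,d/2)$. We apply the Leibniz rule, together with the Cauchy estimates
for $g,g',g''$ in the norm defined by $Z(\ze)$, and get
$$
\sup_{B(\ze,d/4)}|D^mF|\le Cd^{-m-2}\int_{B(\ze,d/2)}F\,dA .
$$
Finally, $\int k'\,dA\le\pi c_\la(1-\la)^{-1}d^{2-2\la}$, whereas
$k\ge c_\la(2d^2)^{-\la}$ on $B(0,d/2)$. The assertion follows from these
three inequalities.
\end{proof}

Fix an integer $r>1/(1-a)$, and put
$$
b:=1-\frac{a+\la-1}{r}.
$$
Since $0<a+\la-1<1$, we have
\begin{equation}\label{expo}
a<b<1,\qquad a+rb+\la=r+1 .
\end{equation}
For $R\ge3$ we set
$$
\ze_j:=Re^{2\pi ij/r},\qquad\rho:=\log R,\qquad
\omega_R(t):=\prod_{j=1}^r\Big(\frac{R^2}{\rho^2+|t-\ze_j|^2}\Big)^{b}.
$$
The function $-\log\omega_R$ is subharmonic. Let $\cP$ be the space of
holomorphic polynomials of degree at most $r-1$ with values in $V^*$, and
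define
\begin{equation}\label{G}
G_R(\ze)[g]:=\int h(t)[g(t)]\,\omega_R(t)\,k(t-\ze)\,dA(t),
\qquad g\in\cP .
\end{equation}
For fixed $R$ and $\ze$, the weight in this integral is comparable to
$\jp t^{-2r-2}$, by \eqref{h} and \eqref{expo}. Hence \emph{$\cP$ is
exactly the space of entire $V^*$-valued functions for which the integral
\eqref{G} is finite}. One may differentiate under the integral sign, so
$G_R$ is a metric on $\cP$. We put
$$
V':=\cP^*,\qquad W_{\la,R}:=G_R^\vee .
$$
For $\tau\in\CC$ and $y\in V$, let $\delta_\tau y\in V'$ be the functional
$g\mapsto g(\tau)(y)$. The map $\delta_0$ is injective, and we identify $y$
with $\delta_0y$. A polynomial of degree less than $r$ takes at the origin
the mean of its values at $\ze_1,\dots,\ze_r$. Therefore
\begin{equation}\label{mean}
y=\frac1r\sum_{j=1}^r\delta_{\ze_j}y,\qquad y\in V .
\end{equation}

\begin{proposition}\label{new}
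The metric $W_{\la,R}$ is admissible, with exponent $\la$. Put
$$
d_R(\ze):=\min\{1+|\ze|,\ \rho+|\ze-\ze_1|,\dots,\ \rho+|\ze-\ze_r|\}.
$$
There is a constant $C$, independent of $R$, such that for all $\ze\in\CC$,
$y\in V$ and $j$,
\begin{align}
\kappa_{W_{\la,R}}(\ze)&\le C/d_R(\ze),\label{kR}\\
W_{\la,R}(\ze)[y]&\le C\jp\ze^{2\la}|y|^2,\label{old}\\
W_{\la,R}(\ze_j+\ze)[\delta_{\ze_j}y]
&\le C\,R^{2a-2b}\rho^{2b}\jp\ze^{2\la}|y|^2 .\label{dip}
\end{align}
\end{proposition}

\begin{proof}
\emph{Subharmonicity.} We follow Berndtsson's argument \cite{Ber}. Put
$\psi(t,\ze)=-\log k(t-\ze)$. Then
$$
\beta:=\psi_{t\bar t}=\psi_{\ze\bar\ze}=-\psi_{\ze\bar t}
=\frac{\la(1-\la)^2}{((1-\la)^2+|t-\ze|^2)^2}>0,
$$
and both $\beta$ and $\psi_\ze$ are bounded. Fix $\ze$ and consider the
metric $Z(t)=\omega_R(t)k(t-\ze)h(t)$. By \eqref{rules} and \eqref{h},
$\Theta(Z)\le-\beta Z$. Let $\Pi$ be the orthogonal projection of $L^2(Z)$
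onto $\cP$. For $g\in\cP$, differentiation of \eqref{G} gives
$$
G_R^{-1}(G_R)_\ze\,g=-\Pi(\psi_\ze g),\qquad
(G_R)_{\ze\bar\ze}[g]=\|\psi_\ze g\|^2-\int\beta Z[g]\,dA .
$$
Consequently
$$
\Theta(G_R)[g]=\|(I-\Pi)(\psi_\ze g)\|^2-\int\beta Z[g]\,dA .
$$
Now $\dbar_t(\psi_\ze g)=-\beta g$. By Lemma \ref{horm}, there is $w$ with
$\dbar w=-\beta g$ and $\|w\|^2\le\int\beta Z[g]\,dA$. The function
$\psi_\ze g-w$ is entire and lies in $L^2(Z)$, so it belongs to $\cP$.
Hence $\|(I-\Pi)(\psi_\ze g)\|\le\|w\|$, and $\Theta(G_R)\le0$. By
\eqref{rules}, $W_{\la,R}$ is subharmonic.

\emph{Derivatives.} The $j$th factor of $\omega_R$ has its $m$th
derivatives bounded by $C(\rho+|t-\ze_j|)^{-m}$ times the factor itself.
With \eqref{h}, this gives $\kappa_{\omega_Rh}\le C/d_R$, where $C$ is
independent of $R$. The function $d_R$ is $1$-Lipschitz and $d_R\ge1$. So
Lemma \ref{conv} applies with $Z=\omega_Rh$ and $d=d_R(\ze)$, and it shows
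that $\kappa_{G_R}\le C/d_R$. Then \eqref{kR} follows from \eqref{kdual}.

\emph{Growth.} In this paragraph the constants may depend on $R$. Fix a
norm on $\cP$, take $g\in\cP$ of norm one, and put $F=\omega_R\,h[g]$. By
\eqref{expo}, $F(t)\le C\jp t^{2\la-4}$, which is an integrable function.
The part of \eqref{G} over $|t-\ze|\ge|\ze|/2$ is therefore at most
$C\jp\ze^{-2\la}$. The remaining part is at most
$C\jp\ze^{2\la-4}|\ze|^{2-2\la}\le C\jp\ze^{-2}$. On the other hand, the
part over $\DD$ is at least $c\jp\ze^{-2\la}$. Thus
$G_R(\ze)[g]\asymp\jp\ze^{-2\la}$. Since $d_R(\ze)\asymp\jp\ze$ for fixed
$R$, we conclude that $W_{\la,R}$ is admissible with exponent $\la$.

\emph{Evaluations.} The constants are again independent of $R$. Let
$\tau\in\CC$. For $t\in B(\tau,1)$ we have
$k(t-\tau-\ze)\ge c\jp\ze^{-2\la}$ and $h(t)[u]\ge c\jp\tau^{-2a}|u|^2$.
Since $|g|^2$ is subharmonic,
$$
G_R(\tau+\ze)[g]\ge c\,\jp\ze^{-2\la}\jp\tau^{-2a}
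\Big(\inf_{B(\tau,1)}\omega_R\Big)\,|g(\tau)|^2 .
$$
The infimum is at least $c$ if $\tau=0$, and at least $c(R/\rho)^{2b}$ if
$\tau=\ze_j$. Passing to the dual norms, we obtain \eqref{old} and
\eqref{dip}.
\end{proof}

\section{Approximation of the original metric}\label{limits}

We shall recover $W$ from $W_{\la,R}$ by letting first $R\to\infty$ and
then $\la\to1$. Since $a+\la>1$, the convolution $h_\la:=h*k_\la$ is a
metric on $V^*$. We put $W_\la:=h_\la^\vee$. For two metrics $W',W''$ on
spaces that contain $V$, we write
$$
\operatorname{dist}_V(W',W''):=\sup_{\ze\in\CC}\ \sup_{y\in V,\,|y|=1}
\jp\ze^{-2}\,\big|W'(\ze)[y]-W''(\ze)[y]\big| .
$$

\begin{lemma}\label{Rlim}
Fix $\la\in(1-a,1)$. Then $W_\la$ is subharmonic,
$$
\lim_{R\to\infty}\operatorname{dist}_V(W_{\la,R},W_\la)=0,
$$
and $\limsup_{R\to\infty}I_p(W_{\la,R})\le I_p(W_\la)$ for $1<p\le\infty$.
\end{lemma}

\begin{proof}
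All constants in this proof are independent of $R$. Consider the measures
$$
d\nu_R(t):=\omega_R(t)\jp t^{-2a-2\la}dA(t),
$$
for which $G_R(0)[g]\asymp\int|g|^2d\nu_R$. We have $\omega_R\asymp1$ on
$B(0,R/2)$, and $\omega_R\to1$ locally uniformly. Moreover
$\omega_R(t)\le|1-(t/R)^r|^{-2b}$, so that
$$
\nu_R\{|t|\ge R/2\}\le R^{2-2a-2\la}
\int_{|s|\ge1/2}\frac{dA(s)}{|s|^{2a+2\la}\,|1-s^r|^{2b}} .
$$
The integral is finite and the right-hand side tends to zero, because $b<1$
and $a+\la>1$. It follows that
\begin{equation}\label{tight}
\sup_R\nu_R(\CC)<\infty,\qquad
\lim_{\ell\to\infty}\ \limsup_{R\to\infty}\ \nu_R\{|t|>\ell\}=0 .
\end{equation}

Let $\cP_0=\{g\in\cP:g(0)=0\}$. For $g(t)=\sum_{n=1}^{r-1}g_nt^n$ in
$\cP_0$,
$$
G_R(0)[g]\ge c\sum_{n=1}^{r-1}|g_n|^2
\int_{|t|<R/2}|t|^{2n}\jp t^{-2a-2\la}dA(t).
$$
Each of these integrals tends to infinity, since $a+\la<2$. Hence, for
every $\ell>0$, the number
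$$
\theta_R(\ell):=\sup\{|g(t)|:\ |t|\le\ell,\ g\in\cP_0,\ G_R(0)[g]=1\}
$$
tends to zero as $R\to\infty$.

Now choose a basis of $\cP$ that consists of a fixed basis of the constants
$V^*$, followed by a basis of $\cP_0$ which is orthonormal for $G_R(0)$. We
claim that, in this basis,
\begin{equation}\label{block}
G_R\longrightarrow\begin{pmatrix}h_\la&0\\0&I\end{pmatrix}
\quad\text{in $C^2$ on compact sets.}
\end{equation}
Indeed, for $|\ze|\le M$ and $m=0,1,2$ we have
$$
\big|D_\ze^m\big(k(t-\ze)-k(t)\big)\big|\le C_M\jp t^{-2\la-1},\qquad
|D^m_\ze k(t-\ze)|\le C_M\jp t^{-2\la}.
$$
Let $u,\tilde u\in V^*$ and $g,\tilde g\in\cP_0$ be basis vectors. We split
the integrals at $|t|=\ell$ and use the Cauchy--Schwarz inequality on the
outer part. This gives
\begin{align*}
|D^m(G_R-h_\la)(\ze)(u,\tilde u)|
&\le C_M\int|\omega_R-1|\,\jp t^{-2a-2\la}dA,\\
|D^mG_R(\ze)(u,g)|
&\le C_M\big(\theta_R(\ell)+\nu_R\{|t|>\ell\}^{1/2}\big),\\
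\big|D^m\big(G_R(\ze)-G_R(0)\big)(g,\tilde g)\big|
&\le C_M\big(\theta_R(\ell)^2+\ell^{-1}\big).
\end{align*}
By \eqref{tight} and the local convergence of $\omega_R$, the right-hand
sides tend to zero when first $R\to\infty$ and then $\ell\to\infty$. This
proves \eqref{block}.

The first $\dim V$ vectors of the dual basis form a basis of $V=\delta_0V$
which does not depend on $R$. In the dual basis, $W_{\la,R}$ converges to
$W_\la\oplus I$ in $C^2$ on compact sets. In particular $W_\la$ is
subharmonic, and the restriction of $W_{\la,R}$ to $V$ converges to $W_\la$
locally uniformly. Since $\la<1$, the uniform bound \eqref{old} then gives
$\operatorname{dist}_V(W_{\la,R},W_\la)\to0$.

Likewise, the eigenvalues of $q_{W_{\la,R}}$ converge locally uniformly to
those of $q_{W_\la}\oplus0$. By \eqref{kR} they are at most $Cd_R^{-2}$.
For $p<\infty$, the contribution of the region $|\ze|>M$ to
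$I_p(W_{\la,R})$ is therefore at most
$$
C\int_{|\ze|>M}d_R^{-2p}\,dA\le C\big(M^{2-2p}+\rho^{2-2p}\big).
$$
For $p=\infty$, we use that the eigenvalues in this region are at most
$C(M^{-2}+\rho^{-2})$. Here $C$ does not depend on $M$, and
$\rho=\log R\to\infty$. The last assertion follows on letting $R\to\infty$
and then $M\to\infty$.
\end{proof}

\begin{lemma}\label{lalim}
As $\la\to1$, we have $\operatorname{dist}_V(W_\la,W)\to0$ and
$I_p(W_\la)\to I_p(W)$ for $1<p\le\infty$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\la$. By Fatou's lemma,
$c_\la\to0$. Hence $\int_{|s|>\eta}\jp s^{-2a}k_\la\,dA\to0$ for each
$\eta>0$, while $\int_\DD k_\la\,dA=1$. By \eqref{h}, the functions $D^mh$,
$m=0,1,2$, are continuous and $O(\jp t^{-2a})$. It follows that
$D^mh_\la=(D^mh)*k_\la\to D^mh$ locally uniformly. So $W_\la\to W$ in $C^2$
on compact sets.

Integrating only over $|t-\ze|<1$, we see that
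$h_\la(\ze)[u]\ge c\jp\ze^{-2a}|u|^2$. Thus
$W_\la(\ze)[y]\le C\jp\ze^{2a}|y|^2$. As $a<1$, this gives
$\operatorname{dist}_V(W_\la,W)\to0$.

Finally, we apply Lemma \ref{conv} with $Z=h$, with $g$ constant and with
$d=1+|\ze|$. Together with \eqref{kdual}, it shows that
$\kappa_{W_\la}(\ze)\le C\jp\ze^{-1}$. So the eigenvalues of $q_{W_\la}$
are at most $C\jp\ze^{-2}$, and they converge locally uniformly to those of
$q_W$. Therefore $I_p(W_\la)\to I_p(W)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ext}]
By Lemma \ref{lalim}, we can fix $\la$ such that
$\operatorname{dist}_V(W_\la,W)<\eps/2$ and $I_p(W_\la)<I_p(W)+\eps/2$ for
$p\in P$. Put $W'=W_{\la,R}$ and $L_j=\delta_{\ze_j}$. The metric $W'$ is
admissible by Proposition \ref{new}. For large $R$, Lemma \ref{Rlim} gives
(i) and (iii). Since $b>a$, we have $R^{2a-2b}(\log R)^{2b}\to0$. So, for
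large $R$, (ii) follows from \eqref{mean} and \eqref{dip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The limit weight.} Let $V_1=\CC$ and $W_1(\ze)[y]=\jp\ze\,|y|^2$.
This metric is admissible with exponent $1/2$, and $I_\infty(W_1)=1/2$. Put
$\eps_1=1/4$. Given $V_n$, $W_n$ and $\eps_n$, we apply Theorem \ref{ext}
with $\eps=\eps_n$ and
$$
P=\{\infty\}\cup\{1+1/m:\ 1\le m\le n\}.
$$
We obtain a space $V_{n+1}\supset V_n$, an admissible metric $W_{n+1}$,
points $\ze_{n,j}$ and maps $L_{n,j}\colon V_n\to V_{n+1}$. We extend the
Euclidean norm of $V_n$ to $V_{n+1}$, and set
$$
K_n:=1+2\max_j\jp{\ze_{n,j}}^2\|L_{n,j}\|^2,\qquad
\eps_{n+1}:=\frac{\eps_n}{2K_n}.
$$
Then $\sum_{m\ge n}\eps_m\le2\eps_n$. In particular
\begin{equation}\label{Ibound}
\sup_nI_\infty(W_n)\le1,\qquad
\sup_nI_{1+1/m}(W_n)<\infty\quad(m=1,2,\dots).
\end{equation}

Put $V_\infty=\bigcup_nV_n$. By Theorem \ref{ext} (i), the forms $W_n(\ze)$
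converge to a nonnegative form $W_\infty(\ze)$ on $V_\infty$, and
\begin{equation}\label{tail}
\big|W_\infty(\ze)[y]-W_n(\ze)[y]\big|\le2\eps_n\jp\ze^2|y|^2,
\qquad y\in V_n .
\end{equation}
Each $W_n$ has exponent less than $1$, and $\eps_n\to0$. So
$W_\infty(\ze)[y]$ is continuous in $\ze$, and
\begin{equation}\label{small}
W_\infty(\ze)[y]=o(|\ze|^2)\quad\text{as }\ze\to\infty,
\qquad y\in V_\infty .
\end{equation}
We now apply \eqref{tail}, with $n+1$ in place of $n$, to the vector
$L_{n,j}y$. Using Theorem \ref{ext} (ii), the inequality
$\jp{\tau+\ze}^2\le2\jp\tau^2\jp\ze^2$ and the definition of $K_n$, we get
\begin{equation}\label{dips}
W_\infty(\ze_{n,j}+\ze)[L_{n,j}y]\le2\eps_n\jp\ze^2|y|^2,\qquad y\in V_n .
\end{equation}

\emph{The operator.} On $\cM:=\bigcup_nC_c^\infty(\Omega;V_n)$ we consider
the seminorm given by
$$
\|f\|^2:=\int W_\infty(\ze)[\widehat f(\ze)]\,dA(\ze)
=\lim_{n\to\infty}\|f\|_{W_n}^2 .
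$$
The second equality follows from \eqref{tail}. Let $H$ be the Hilbert space
obtained by factoring out the null vectors and completing. On each
$C_c^\infty(\Omega;V_n)$ the seminorm is dominated by the Sobolev norm, so
$H$ is separable. The space $\cM$ is spanned by the functions $fy$, where
$f\in C_c^\infty(\Omega)$ is scalar and $y\in V_\infty$.

Let $y_1=1\in V_1$. By \eqref{tail}, $W_\infty(0)[y_1]\ge1/2$. Hence
\begin{equation}\label{nonzero}
\|fy_1\|>0\quad\text{whenever }f\in C_c^\infty(\Omega),\ \int f\,dA\ne0 .
\end{equation}
In particular $H\ne\{0\}$.

Parts (1) and (2) of Proposition \ref{hypo} pass to the limit. By (2),
multiplication by $z$ defines a bounded operator $T$ on $H$. By (1) and
density, the left-hand side of \eqref{QT} is nonnegative for all
$x,x'\in H$. Taking $x'=T^*x$, we see that $T$ is hyponormal.

\emph{Proof of} (i). If $w\notin\overline\Omega$, then multiplication by
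$(z-w)^{-1}$ is bounded, by Proposition \ref{hypo} (2), and it is the
inverse of $T-w$. If $w\in\Omega$ and $\eta>0$ is small, then
\eqref{nonzero} provides a nonzero vector $x=fy_1$ with $f$ supported in
$B(w,\eta)$. It satisfies $\|(T-w)x\|\le\eta\|x\|$. So $w\in\sigma(T)$.

\emph{Proof of} (ii). It suffices to consider $p=1+1/m$. Let
$f_1,\dots,f_l\in\cM$ be orthonormal in $H$. Their Gram matrices for
$\|\cdot\|_{W_n}$ tend to the identity. The Gram--Schmidt process therefore
gives $W_n$-orthonormal systems $f_1^{(n)},\dots,f_l^{(n)}$ which converge
to $f_1,\dots,f_l$ in the finite-dimensional span of the $f_j$. By
\eqref{QT} with $x=f_j$ and $x'=\bar zf_j$,
$$
\langle[T^*,T]f_j,f_j\rangle
\le\lim_{n\to\infty}Q_{W_n}\big(f_j^{(n)},\bar zf_j^{(n)}\big).
$$
Then Proposition \ref{hypo} (3) and \eqref{Ibound} yield
$$
\sum_{j=1}^l\langle[T^*,T]f_j,f_j\rangle^p
\le C_\Omega\sup_nI_p(W_n)<\infty .
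$$
By density, the same bound holds for every finite orthonormal system in
$H$. Hence the nonnegative operator $[T^*,T]$ is compact, and its
eigenvalues are $p$-summable.

\emph{Proof of} (iii). Let $N=N_1+iN_2$ be normal-equivalent, and suppose
that $XT=NX$. The operators
$$
U(\tau):=\exp\big(\bar\tau N-\tau(N_1-iN_2)\big)
=\exp\big(2i(\Re\tau)N_2-2i(\Im\tau)N_1\big),\quad\tau\in\CC,
$$
form a group, and their norms are bounded by a constant $C_N$. Fix a scalar
function $f\in C_c^\infty(\Omega)$ and a vector $y\in V_\infty$, and put
$$
\Gamma(\tau):=U(\tau)\,X(e_{-\tau}fy).
$$
The map $\tau\mapsto e_{-\tau}f$ is smooth for the Sobolev norm. So
$\Gamma$ is smooth, and
$$
\frac{\partial\Gamma}{\partial\bar\tau}
=U(\tau)(NX-XT)(e_{-\tau}fy)=0 .
$$
Thus $\Gamma$ is entire. By \eqref{four},
\begin{equation}\label{Gamma}
\|\Gamma(\tau)\|^2\le C_N^2\|X\|^2
\int|\widehat f(\ze)|^2\,W_\infty(\tau+\ze)[y]\,dA(\ze).
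\end{equation}
By \eqref{small} and dominated convergence, the right-hand side is
$o(|\tau|^2)$. Liouville's theorem now shows that $\Gamma$ is constant,
equal to $\Gamma(0)=X(fy)$. So the right-hand side of \eqref{Gamma} is an
upper bound for $\|X(fy)\|^2$, for every $\tau\in\CC$ and every
$y\in V_\infty$.

Given $y$, take $n$ so large that $y\in V_n$. We apply this bound to the
vector $L_{n,j}y$, with $\tau=\ze_{n,j}$. Since $y$ is the mean of the
vectors $L_{n,j}y$, it follows from \eqref{dips} that
\begin{align*}
\|X(fy)\|^2&\le\max_j\|X(f\,L_{n,j}y)\|^2\\
&\le2\eps_n\,C_N^2\|X\|^2\,|y|^2\int|\widehat f(\ze)|^2\jp\ze^2dA(\ze).
\end{align*}
Letting $n\to\infty$, we get $X(fy)=0$. The vectors $fy$ span a dense
subspace of $H$, so $X=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Apply Theorem \ref{main} (iii) to a normal extension of $S$.

(b) We use Nikishin's theorem \cite{Nik} (see also
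\cite[Chapter III.H]{Woj}). It states that if $X$ is a continuous linear
map from a Hilbert space to $L^0(\mu)$ and $\eta>0$, then there are a
measurable set $\Delta$, whose complement has measure less than $\eta$, and
a constant $C$ such that
$$
\mu\{z\in\Delta:|(Xx)(z)|>s\}\le C\|x\|^2/s^2
\qquad\text{for all }x\text{ and all }s>0 .
$$
The map $x\mapsto1_\Delta\,Xx$ is then bounded from $H$ to $L^1(\mu)$, and
it intertwines $T$ with multiplication by $z$. It vanishes by Theorem
\ref{main} (iii). As $\eta$ is arbitrary, $X=0$.

(c) Put $Xx=\langle x,\mathbf m(\cdot)\rangle$. A countably additive vector
measure has finite semivariation, so $X$ is a bounded operator from $H$ to
the space of complex measures on the compact set. The hypothesis says that
$XTx=z\,Xx$. Hence $X=0$, that is, $\mathbf m=0$.

(d) An eigenvector of $T^*$ would give a nonzero solution of \eqref{inter}
with $\cE=\CC$. So $(T-w)^*$ is injective for every $w\in\CC$, and by
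hyponormality so is $T-w$. The theorem of Brown, Douglas and Fillmore
\cite{BDF} states that an operator $T$ on a separable Hilbert space is
normal plus compact if $[T^*,T]$ is compact and $T-w$ has index zero
whenever it is Fredholm. Both conditions hold here.
\end{proof}

\section{Comments and concluding remarks}\label{final}

\noindent{\bf a.} {\it Two cases with a positive answer}. Suppose that
$T^*x_n=\bar z_nx_n$ for unit vectors $x_1,x_2,\dots$ whose span is dense.
Then $Xx=(2^{-n}\langle x,x_n\rangle)_n$ is an injective solution of
\eqref{inter}, where $N$ is the diagonal operator on $\ell^2$ with entries
$z_n$. This covers the injective hyponormal unilateral weighted shifts.

For a bilateral shift $T\xi_n=w_n\xi_{n+1}$ with $0<w_n\le w_{n+1}$, put
$\gamma_0=1$ and $w_n\gamma_{n+1}=w_0\gamma_n$ for all integers $n$. Then
$0<\gamma_n\le1$, and \eqref{inter} holds with $X\xi_n=\gamma_n\xi_n$ and
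$N\xi_n=w_0\xi_{n+1}$.

\medskip
\noindent{\bf b.} {\it The finite stages}. The norm $\|\cdot\|_{W_n}$ is
equivalent to a Sobolev norm of order between $0$ and $1$. So the inclusion
into $L^2(\Omega;V_n)$ is an injective solution of \eqref{inter} for the
hyponormal operator defined by $W_n$. The solutions disappear only in the
limit.

\medskip
\noindent{\bf c.} {\it The choice of the weights}. When $V=\CC$ and $h$ is
a power weight, the integrals \eqref{G} are smoothed versions of the
Hermitian forms that occur in the theory of hypergeometric functions; see
Deligne and Mostow \cite{DM}. Each condition in \eqref{expo} has its own
role. The inequality $b>a$ makes the right-hand side of \eqref{dip} small.
The inequality $b<1$ is used in \eqref{tight}, which keeps the old metric
almost unchanged. The equality $a+rb+\la=r+1$ excludes $t^r-R^r$ from the
Bergman space, and this is what gives \eqref{mean}.

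\medskip
\noindent{\bf d.} {\it The opposite direction}. For our operator, the
equation $TX=XN$ with $N$ normal also forces $X=0$. Indeed, by \cite{SW}
the restriction of $T$ to the closure of the range of $X$ is normal. An
invariant subspace on which a hyponormal operator is normal reduces it. The
orthogonal projection onto this subspace then solves \eqref{inter}, so it
is zero.

\medskip
\noindent{\bf e.} {\it Scope of the example}. Our estimate of the
self-commutator does not reach $p=1$, since the integral defining
$I_p(W_1)$ diverges for $p=1$. Thus Theorem \ref{main} makes no assertion
about operators with trace class self-commutator. It shows that Feldman's
intertwining theorem fails for pure hyponormal operators, but it makes no
assertion about cyclic vectors of $T^*$.

\end{document}
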